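\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dfn}[1]{{\bf #1}}

\title[A shorter royal road]{A shorter royal road to automatic noncommutative real analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The royal road theorem of Pascoe and Tully-Doyle states that every function in a sovereign class of free noncommutative functions is real analytic. Its known proofs use mollification, a quantitative wedge-of-the-edge theorem and normal families. We give a direct proof that uses none of these. Expanding one value of the function along two different lines shows that the Taylor coefficients of its slices are polynomials in the direction, and a single Fourier coefficient bounds these polynomials. The proof gives an explicit radius of convergence and does not need the axioms of local boundedness, measurability or closure under convolution.
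\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A function that is analytic along lines comes with a candidate for its Taylor series, namely the Taylor series of its slices. What must be shown is that the coefficients depend polynomially on the direction. The royal road theorem of Pascoe and Tully-Doyle \cite{royal}, which lifts automatic analyticity from one variable to several noncommuting variables, obtains this by smoothing the function and then passing to a limit. The aim of this paper is to obtain it from the slices alone. (For the multivariable theory of matrix monotonicity and convexity that motivates the theorem, see \cite{freepick, palfia, opsys, lifts}.)

\subsection{The one variable theorems}

A function $\ph:(-1,1)\to\RR$ is \dfn{matrix monotone} if $A\le B$ implies $\ph(A)\le\ph(B)$, and \dfn{matrix convex} if $\ph(\frac{A+B}2)\le\frac{\ph(A)+\ph(B)}2$. Here $A,B$ range over pairs of Hermitian matrices of equal size with spectrum in $(-1,1)$. The models for automatic analyticity are the theorems of L\"owner \cite{lowner} and Kraus \cite{kraus}, which have the following integral form \cite{bs}, \cite[Section V.4]{bhatia}.

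\begin{theorem}[L\"owner; Kraus, Bendat--Sherman]\label{classical}
Let $\ph:(-1,1)\to\RR$ be bounded. If $\ph$ is matrix monotone, respectively matrix convex, then
\[
\ph(t)=\ph(0)+\int\frac{t\,d\mu(s)}{1-st},
\quad\text{respectively}\quad
\ph(t)=\ph(0)+bt+\int\frac{t^2\,d\mu(s)}{1-st},
\]
where $b\in\RR$ and $\mu$ is a finite positive measure on $[-1,1]$.
\end{theorem}

We use this only for the examples in Section \ref{sec:examples}.

\subsection{Free functions and real analyticity}

We follow the terminology of \cite{royal}. Write $M_n$ for the complex $n$ by $n$ matrices and $S_n$ for the Hermitian ones. A \dfn{real operator system} $R$ is a real space of self-adjoint elements of a unital $C^*$-algebra with $1\in R$. Its positive cone is denoted by $R_+$. Each $S_n\otimes R$ is again a real operator system, with complexification $M_n\otimes R$. Put
\[
\Sa(R)=\bigcup_n S_n\otimes R,\qquad \MM(R)=\bigcup_n M_n\otimes R .
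\]
For $X\in S_n\otimes R$, the \dfn{real ball} $B_\RR(X,\ep)$ consists of all $Y\in S_{mn}\otimes R$, $m\geq1$, with $\norm{Y-X^{\oplus m}}<\ep$. The \dfn{complex ball} $B_\CC(X,\ep)$ is defined in the same way with $M_{mn}$ in place of $S_{mn}$.

Let $R_1,R_2$ be real operator systems. A \dfn{free domain} $G\subseteq\Sa(R_1)$ has open levels $G_n$ and is closed under direct sums, direct summands and unitary conjugation. A \dfn{free function} $f:G\to\MM(R_2)$ preserves levels and respects direct sums and similarities by scalar matrices. We take $R_2$ to be norm closed. This loses nothing: one can work in the closure, and the coefficients we construct are finite linear combinations of entries of Taylor coefficients of slices, so they lie over $R_2$ whenever those do.

Let $E$ be a real operator system and $F$ a complex Banach space. A map $E+iE\to F$ is a \dfn{homogeneous polynomial of degree $d$} if it is one on each finite dimensional complex subspace. A \dfn{noncommutative generalized homogeneous polynomial of degree $d$} is a family of maps $h:M_m\otimes E\to M_m\otimes F$ such that for any $H_1,\dots,H_\ell\in E$ there are $c_\alpha\in F$ with
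\begin{equation}\label{ncpoly}
h\Big(\sum_i T_i\otimes H_i\Big)=\sum_{|\alpha|=d}T^\alpha\otimes c_\alpha
\qquad(m\geq1,\ T_1,\dots,T_\ell\in M_m).
\end{equation}
The sum runs over the words of length $d$ in $\ell$ letters.

Given $X\in G_n$, take $E=S_n\otimes R_1$ and $F=M_n\otimes R_2$. The function $f$ is \dfn{real analytic at $X$} if there are $\delta>0$ and noncommutative generalized homogeneous polynomials $h_d$ of degree $d$ such that $\sum h_d$ converges uniformly on $B_\CC(0,\delta)\subseteq\MM(E)$ and
\[
f(X^{\oplus m}+Y)=\sum_{d\geq0}h_d(Y)\qquad(Y\in S_m\otimes E,\ \norm Y<\delta).
\]
Both the radius and the rate of convergence are thus independent of $m$.

\subsection{The royal road theorem}

Sovereign classes are recalled in Section \ref{sec:auto}. Our goal is Theorem \ref{royalroad}, which is \cite[Theorem 3.4]{royal}:

\smallskip
\centerline{\bf Every member of a sovereign class is real analytic.}
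\smallskip

The proof in \cite{royal} mollifies $f$ on a finite dimensional subspace, and uses closure of the class under convex combinations and weak limits to keep the mollified functions in the class. It continues them analytically by a quantitative wedge-of-the-edge theorem, which rests on an interpolation estimate from \cite{wedge}, and recovers $f$ by normal families. The streamlined commutative version in \cite{regal} takes the same steps. The version over normed fields in \cite{germ} makes approximation by smooth functions a hypothesis. One could also approach the finite dimensional case through the theorems of Bernstein and Siciak on separately analytic functions \cite{siciak}, but these contain the difficulty in question.

Our proof works with the single function $f$ and uses only elementary facts about polynomials and power series. The new step is the identity \eqref{twoways}, which replaces the mollifier, the closure axioms and the normal families argument. The interpolation estimate is replaced by the three-sentence proof of Lemma \ref{bound}.

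Several ideas are borrowed. From \cite{royal} we keep the passage from bounds on positive contractions to bounds on a complex ball, and the device of expanding about a well chosen nearby point. Bounding a polynomial through a top Fourier coefficient is the method of Visser \cite{visser}, familiar from the complexification of real Banach spaces \cite{mst}. Assembling polynomials from their restrictions to planes, and finishing with the identity theorem, follows Bochnak and Siciak \cite{bochnak} and Bochnak, Koll\'ar and Kucharz \cite{bkk}. The pigeonhole argument in Lemma \ref{key} is the usual one for separately polynomial functions \cite{carroll}. Lemma \ref{free} is standard in substance \cite[Chapter 6]{kvv}. It is used tacitly in \cite{royal}, and we prove it for completeness.

\subsection{Structure of the paper}

Section \ref{sec:prelude} collects three facts about polynomials. Section \ref{sec:auto} proves the royal road theorem. Section \ref{sec:examples} applies its quantitative form to matrix monotone and matrix convex functions.

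\section{Prelude: polynomials on the positive cone}\label{sec:prelude}

In this section $E$ is a real operator system and $F$ is a complex Banach space. If $V\subseteq E$ is a finite dimensional subspace containing $1$, then $V_+$ has interior in $V$. Hence a homogeneous polynomial on $E+iE$ is determined by its values on $E_+$.

The first lemma is an explicit form of \cite[Lemma 2.2]{royal}.

\begin{lemma}\label{bound}
Let $p:E+iE\to F$ be a homogeneous polynomial of degree $d$ with $\norm{p(H)}\le M$ whenever $0\le H\le1$. Then $\norm{p(Z)}\le M(4\norm Z)^d$ for all $Z\in E+iE$.
\end{lemma}

\begin{proof}
We may assume $\norm Z=1$, so that $H_\theta=\frac14(2+e^{i\theta}Z+e^{-i\theta}Z^*)$ satisfies $0\le H_\theta\le 1$. Then $p(H_\theta)$ is a trigonometric polynomial bounded by $M$, so its Fourier coefficients are bounded by $M$. The coefficient of $e^{id\theta}$ is $p(Z/4)$.
\end{proof}

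We will twice use Lagrange's formula for a polynomial $q$ of degree at most $d$,
\begin{equation}\label{lagrange}
q(t)=\sum_{j=0}^d q(j)\prod_{0\le k\le d,\ k\neq j}\frac{t-k}{j-k}.
\end{equation}

\begin{lemma}\label{extend}
Let $a:E_+\to F$ satisfy $a(sH)=s^da(H)$ for $s>0$. Suppose that for all $H,K\in E_+$ the function $a(H+tK)$ is a polynomial in $t\geq0$ of degree at most $d$. Then $a$ extends to a homogeneous polynomial of degree $d$ on $E+iE$.
\end{lemma}

\begin{proof}
Let $V\subseteq E$ be a finite dimensional subspace containing $1$, and choose a basis $H_1,\dots,H_\ell$ of $V$ in $V_+$. Apply \eqref{lagrange} to $a(\sum x_iH_i)$ in each variable $x_i\geq0$ in turn. This gives a polynomial $p_V$ on $V+iV$ that agrees with $a$ on the cone generated by the basis, and is therefore homogeneous of degree $d$. Let $H\in V_+$ and $K=\sum H_i$. For large $t$ the point $H+tK$ lies in that cone, so the polynomials $a(H+tK)$ and $p_V(H+tK)$ coincide. Taking $t=0$ shows that $p_V=a$ on $V_+$. By uniqueness, the $p_V$ are compatible as $V$ grows.
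\end{proof}

\begin{lemma}\label{free}
For each $m$, let $h:M_m\otimes E\to M_m\otimes F$ be a homogeneous polynomial of degree $d$. If $h$ respects direct sums and unitary conjugation on positive arguments, then $h$ is a noncommutative generalized homogeneous polynomial of degree $d$.
\end{lemma}

\begin{proof}
By uniqueness, $h$ respects direct sums and unitary conjugation everywhere. For $A\in S_m$, the identity $h(e^{-zA}Ze^{zA})=e^{-zA}h(Z)e^{zA}$ holds for imaginary $z$, hence for all $z\in\CC$. By polar decomposition, $h$ respects similarities. It follows that for scalar matrices $S$ and $J$, with $J$ square,
\begin{equation}\label{intertwine}
ZS=SW\ \Longrightarrow\ h(Z)S=Sh(W),\qquad h(J\otimes Z)=J^d\otimes h(Z).
\end{equation}
Indeed, $ZS=SW$ says that $\left(\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right)$ commutes with $Z\oplus W$. The second identity holds for diagonal $J$, hence for diagonalizable $J$, hence by continuity for all $J$.

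Fix $H_1,\dots,H_\ell\in E$ and put $q(T)=h(\sum T_i\otimes H_i)$. On spaces with bases $(e_\alpha)_{|\alpha|\le d}$ and $(u_k)_{0\le k\le d}$, define shifts $L_ie_\alpha=e_{i\alpha}$ and $Ju_k=u_{k+1}$, where out-of-range vectors are zero. Define $c_\alpha\in F$ by $q(L)e_\emptyset=\sum e_\alpha\otimes c_\alpha$. Given $T\in M_m^\ell$ and $v\in\CC^m$, the map $Se_\alpha=u_{|\alpha|}\otimes T^\alpha v$ satisfies $(J\otimes T_i)S=SL_i$. By \eqref{intertwine},
\[
u_d\otimes q(T)v=q(J\otimes T)Se_\emptyset=Sq(L)e_\emptyset
=\sum_{|\alpha|\le d} u_{|\alpha|}\otimes T^\alpha v\otimes c_\alpha .
\]
Comparing the $u_d$ components gives \eqref{ncpoly}.
\end{proof}

\section{Automatic analyticity without smoothing}\label{sec:auto}

A \dfn{sovereign class} \cite[Section 3]{royal} is a class of free functions, on a class of domains called a dominion, subject to a list of axioms. We need only the following part of the list, for one member $f:G\to\MM(R_2)$.

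\begin{description}
\item[Locality] Each $X\in G$ is the center of a ball $B_\RR(X,\ep)\subseteq G$. (For $X\in G_n$, this is the locality axiom for the coordinatization $G^{(n)}$, that is, for $(G_{mn})_m$ viewed as a domain over $S_n\otimes R_1$. Dominions are closed under this operation.)
\item[One-variable knowledge] If $A\le B$ are the ends of a segment in $G$, then the slice $f(\frac{1-t}2A+\frac{1+t}2B)$ extends to an analytic function $\sum a_dt^d$ on the unit disk.
\item[Control] There are numbers $\gamma(X,f)\in[0,\infty)$ with $\gamma(X^{\oplus m},f)=\gamma(X,f)$, and a positive function $e$, such that the coefficients of the slice satisfy
\[
\norm{a_d}\le\gamma(X,f)\,e(\norm{B-A}),
\]
where $X=\frac{A+B}2$ is the center of the expansion.
\end{description}

The remaining axioms will not be used. They are local boundedness, measurability, closure of the class of functions under localization, coordinatization and convolution, and three further conditions on $\gamma$. In particular, we do not assume that $f$ is continuous or that $\gamma$ is locally bounded.

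We first isolate what the axioms say at one level. Let $E$ be a real operator system and $F$ a complex Banach space. Call a function $g:\{Y\in E:\norm Y<2\}\to F$ \dfn{controlled} if for each $Y$ with $\norm Y<1$ there is a number $\Gamma(Y)<\infty$ such that, for every $H\in E_+$,
\begin{equation}\label{controlled}
g(Y+tH)=\sum_{d\geq0}a_d(Y,H)t^d,\qquad \norm{a_d(Y,H)}\le\Gamma(Y)\norm H^d,
\end{equation}
where the expansion holds for real $t$ with $\norm{tH}<1$. Uniqueness of Taylor coefficients gives $a_d(Y,sH)=s^da_d(Y,H)$ for $s>0$. By rescaling $t$, it is enough to check \eqref{controlled} for $\norm H=1$.

\begin{lemma}\label{key}
If $g$ is controlled and $H,K\in E_+$, then $a_d(0,H+tK)$ is a polynomial in $t\geq0$ of degree at most $d$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $\norm H,\norm K\le\frac12$. We prove the assertion at a nearby point $Y$ and then move it to $0$.

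Since $[0,\frac15]$ is uncountable, there is an integer $N$ such that $\Gamma(-sH)\le N$ for infinitely many $s\in[0,\frac15]$. Let $\sigma$ be an accumulation point of these $s$, and put $Y=-\sigma H$. Then there are nonzero real numbers $\ep_j\to0$ with $\Gamma(Y+\ep_jH)\le N$.

Fix $t\geq0$. For large $j$, expand $g(Y+\ep_jH+\ep_jtK)$ once about $Y$ and once about $Y+\ep_jH$:
\begin{equation}\label{twoways}
\sum_{k\geq0} a_k(Y,H+tK)\,\ep_j^k=\sum_{k\geq0} a_k(Y+\ep_jH,K)\,\ep_j^kt^k .
\end{equation}
By \eqref{controlled} and the choice of $\ep_j$, the terms with $k>d$ add up to $O(|\ep_j|^{d+1})$ on each side. Therefore $a_d(Y,H+tK)$ is the limit as $j\to\infty$ of
\[
\ep_j^{-d}\Big(\sum_{k\le d}a_k(Y+\ep_jH,K)\,\ep_j^kt^k-\sum_{k<d}a_k(Y,H+tK)\,\ep_j^k\Big).
\]
By \eqref{lagrange}, the polynomials of degree at most $d$ on $[0,\infty)$ are closed under pointwise limits. Induction on $d\geq0$ now shows that $a_d(Y,H+tK)$ is a polynomial in $t\geq0$ of degree at most $d$.

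By homogeneity, there is then a homogeneous polynomial $p_d$ of degree $d$ on $\CC^2$ with $p_d(u,v)=a_d(Y,uH+vK)$ for $u>0$, $v\geq0$. It is bounded by $\Gamma(Y)$ on $[0,1]^2$. By Lemma \ref{bound} for the operator system $\RR^2$, the series $P=\sum p_d$ converges locally uniformly, and so is holomorphic, on the bidisk $|u|,|v|<\frac14$. This bidisk contains $(\sigma,0)$. Let $b_{kl}$ be the Taylor coefficients of $P$ at that point. For fixed $t\geq0$ and small $s>0$,
\begin{align*}
g(s(H+tK))&=g(Y+(\sigma+s)H+stK)\\
&=P(\sigma+s,st)=\sum_{k,l\geq0}b_{kl}\,s^{k+l}t^l .
\end{align*}
Comparing coefficients of $s^d$ gives $a_d(0,H+tK)=\sum_{k+l=d}b_{kl}t^l$.
\end{proof}

The last paragraph is where it matters that all slices have the same radius. The function $xy^2/(x^2+y^2)$, extended by $0$ at the origin, is analytic on every line in $\RR^2$ but fails the conclusion of the lemma.

\begin{proposition}\label{quant}
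Let $f:G\to\MM(R_2)$ be a free function, let $X\in G_n$, and suppose $B_\RR(X,2r)\subseteq G$. Suppose that for each $m$ the function
\[
g(Y)=f(X^{\oplus m}+rY)\qquad(Y\in S_{mn}\otimes R_1,\ \norm Y<2)
\]
is controlled, with $\Gamma(0)\le M$ for a constant $M$ independent of $m$. Then $f$ is real analytic at $X$. Its series converges uniformly on $B_\CC(X,r/8)$ and is bounded there by $2M$.
\end{proposition}

\begin{proof}
By Lemmas \ref{key} and \ref{extend}, at each level $m$ the map $a_d(0,\cdot)$ extends to a homogeneous polynomial $h_d$ of degree $d$. The function $g$ respects direct sums and conjugation by unitaries in $M_m$, hence so do the Taylor coefficients $a_d(0,\cdot)$. By Lemma \ref{free}, $h_d$ is a noncommutative generalized homogeneous polynomial over $S_n\otimes R_1$. By Lemma \ref{bound},
\[
\norm{h_d(Z)}\le M(4\norm Z)^d
\]
at every level. In particular, $\norm{h_d(Z)}\le 2^{-d}M$ for $\norm Z<\frac18$.

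It remains to identify the sum. Let $Y$ be self-adjoint with $\norm Y<\frac18$. Both $g(Y+t1)$ and $\sum h_d(Y+t1)$ extend to holomorphic functions of $t$ on the disk $|t|<\frac18$. For $\norm Y<t<\frac18$ we have $Y+t1\geq0$, so they agree there by \eqref{controlled} at the point $0$. Hence they agree at $t=0$, that is,
\[
f(X^{\oplus m}+rY)=\sum_{d\geq0} h_d(Y).
\]
The polynomials $r^{-d}h_d$ give the required series.
\end{proof}

\begin{theorem}[The royal road theorem]\label{royalroad}
A free function satisfying locality, one-variable knowledge and control is real analytic. In particular, every member of a sovereign class is real analytic.
\end{theorem}

\begin{proof}
Let $X\in G_n$, and choose $r>0$ with $B_\RR(X,2r)\subseteq G$. Let $Y,H\in S_{mn}\otimes R_1$ with $\norm Y<1$, $H\geq0$ and $\norm H=1$. The segment from $A=X^{\oplus m}+r(Y-H)$ to $B=X^{\oplus m}+r(Y+H)$ lies in $G$, has length $2r$, and has slice $g(Y+tH)$. So $g$ is controlled, with
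\[
\Gamma(Y)=\gamma(X^{\oplus m}+rY,f)\,e(2r).
\]
Since $\Gamma(0)=\gamma(X,f)e(2r)$ does not depend on $m$, Proposition \ref{quant} applies.
\end{proof}

\section{Monotonicity and convexity}\label{sec:examples}

Matrix monotonicity and convexity of a free function $f:G\to\Sa(R_2)$ are defined by the same inequalities as in one variable. To apply Proposition \ref{quant}, one no longer has to place $f$ in a class. Only the coefficient estimates are needed, and these are essentially those of \cite[Propositions 3.1 and 3.2]{royal}.

\begin{proposition}
Let $f:G\to\Sa(R_2)$ be a matrix monotone or matrix convex free function with $\norm f\le M$ on a ball $B_\RR(X,2r)\subseteq G$. Then $f$ is real analytic at $X$, and it continues analytically to $B_\CC(X,r/8)$ with bound $8M$.
\end{proposition}

\begin{proof}
Let $g$, $Y$ and $H$ be as in the proof of Theorem \ref{royalroad}. Let $\lambda$ be a state on the $C^*$-algebra $\mathcal A$ containing $M_{mn}\otimes R_2$, and put $\ph(t)=\lambda(g(Y+tH))$. If $T$ is Hermitian with spectrum in $(-1,1)$, then diagonalizing $T$ gives
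\[
\ph(T)=(\mathrm{id}\otimes\lambda)\big(g(1\otimes Y+T\otimes H)\big).
\]
The argument of $g$ is an affine, order preserving function of $T$, and $\mathrm{id}\otimes\lambda$ is positive. So $\ph$ is matrix monotone or matrix convex, $|\ph|\le M$, and Theorem \ref{classical} applies. For $0<t<1$ we obtain, in the two cases,
\[
2t\norm\mu\le\ph(t)-\ph(-t)\le2M,\qquad
2t^2\norm\mu\le\ph(t)+\ph(-t)-2\ph(0)\le4M .
\]
In the second case, convexity also gives $|b|\le2M$. Thus all Taylor coefficients of $\ph$ at $0$ are bounded by $2M$.

A functional of norm one on $\mathcal A$ is a combination $\sum c_i\lambda_i$ of four states with $\sum|c_i|\le2$. Hence $g(Y+tH)=\sum a_dt^d$ for $|t|<1$, where $a_d\in\mathcal A^{**}$ and $\norm{a_d}\le4M$. Each $a_d$ is the norm limit of $t^{-d}\big(g(Y+tH)-\sum_{k<d}a_kt^k\big)$ as $t\to0$, so by induction $a_d\in M_{mn}\otimes R_2$. Therefore $g$ is controlled with $\Gamma\equiv4M$, and Proposition \ref{quant} applies.
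\end{proof}

For monotone $f$, a bound $M$ exists as soon as $B_\RR(X,3r)\subseteq G$, because the values of $f$ on $B_\RR(X,2r)$ lie between $f(X-2r1)^{\oplus m}$ and $f(X+2r1)^{\oplus m}$. In both examples $\Gamma$ is constant. One may then take $Y=0$ in Lemma \ref{key}, whose proof reduces to the paragraph containing \eqref{twoways}.

\end{document}
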